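\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Tr}{\mathrm{Tr}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Hermitian subcovers of genus at least $q$]{Automorphism groups of the subcovers of the Hermitian curve of genus at least $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
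We determine the full automorphism group of every quotient of genus at least $q$ of the Hermitian curve over $\F_{q^2}$. All automorphisms are inherited from the Hermitian curve, except for one curve of genus $q$ for each $q\equiv 3\pmod 4$, $q\ge7$, and one curve of genus $10$ for $q=8$. Two quotients in this range are isomorphic only if the subgroups are conjugate. The best previous result covered genus at least $3q/2$, and for every odd $q\ge5$ we find the exact genus at which uniqueness of the covering first fails. For $q\ge1000$ we also show that every subcover of genus at least $q$ is a Galois subcover.
\end{abstract}

\maketitle

\noindent{\em Keywords}: Maximal curve, Hermitian curve, automorphism group

\noindent{\em MSC}: Primary: 11G20. Secondary: 14H37, 14H30

\section{Introduction}

A nonsingular, projective, geometrically irreducible curve of genus $g$ over $\F_{q^2}$ is called maximal if it has $q^2+1+2gq$ rational points. The basic example is the Hermitian curve
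$$\HH:\ y^q+y=x^{q+1}.$$
We assume $q\ge3$ throughout, so that $\Aut(\HH)=\PGU(3,q)$. Any curve covered by $\HH$ over $\F_{q^2}$ is maximal \cite{La}, and most known maximal curves are quotients $\HH/G$ with $G\le\PGU(3,q)$. Such a quotient inherits the automorphism group $N(G)/G$, where $N(G)$ is the normalizer of $G$. One would like to know when there are no other automorphisms, and when $\HH/G$ determines $G$.

Beelen, Montanucci and Vicino \cite{BMV} studied the quotient
$$\X_3:\ y^{q+1}+x^{2(q+1)/3}+x^{(q+1)/3}=0,\qquad q\equiv2\pmod 3,$$
which has $|G|=3$ and the third largest genus of a maximal curve. They computed its Weierstrass semigroups and deduced that all its automorphisms are inherited if $q\ge11$, while this is false for $q=5$ and $q=8$. The other two residues of $q$ modulo $3$ are treated in \cite{BMV1,BMV0}, and a family containing $\X_3$ is treated in \cite{GST}.

The strongest general result is due to Ma and Wang \cite[Theorem B]{MW}. Call two coverings $f,f':\HH\to\X$ \emph{equivalent} if $f'=f\circ\beta$ for some $\beta\in\PGU(3,q)$. They prove that a separable covering $\HH\to\X$ of degree at most $q/3$ is Galois, and that all separable coverings of $\X$ by $\HH$ are then equivalent. This answers both questions when $g(\X)\ge 3q/2$.

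In this paper we replace $q/3$ by $q/2$ and $3q/2$ by $q$. Exceptions appear in the larger range. We call a subgroup $G\le\PGU(3,q)$ \emph{exceptional} if
\begin{itemize}
\item[(E1)] $q\equiv3\pmod4$, $q\ge7$ and $|G|=(q-1)/2$; or
\item[(E2)] $q=8$, $|G|=3$ and $G$ fixes no point of $\HH$.
\end{itemize}
Each type is a single conjugacy class. Our results are the following.
\begin{itemize}
\item If $|G|\le q/2$ and $G$ is not exceptional, then every separable covering $\HH\to\HH/G$ of degree at most $q/2$ is equivalent to the quotient map, and $\Aut(\HH/G)=N(G)/G$ (Theorems \ref{thm:rigid} and \ref{thm:aut}). Both degree bounds hold automatically if $g(\HH/G)\ge q$.
\item In case (E1) the quotient has genus $q$ and $N(G)/G$ has index $2$ in its automorphism group. In case (E2) the genus is $10$ and the index is $4$.
\item If $q\ge1000$, every separable covering by $\HH$ over $\F_{q^2}$ of degree at most $q/2$ is Galois (Theorem \ref{thm:galois}). So for these $q$ the results apply to all subcovers of genus at least $q$.
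\item For odd $q\ge5$, the largest genus of a curve with two inequivalent Galois coverings by $\HH$ is exactly $q$ if $q\equiv3\pmod4$, and exactly $q-1$ if $q\equiv1\pmod4$ (Proposition \ref{prop:sharp}).
\end{itemize}
We do not know whether the genus bound is optimal for even $q$, nor whether the condition $q\ge1000$ can be dropped.

No Weierstrass semigroups are needed. Instead we recover the surface $\PP^2/G$ from the quadrics containing $\HH/G$, by an argument of Green and Lazarsfeld. As in \cite{MW}, we then compare the tangent lines of $\HH$ at points with the same image. Non-Galois coverings are excluded with the St\"ohr--Voloch bound.

Section 2 collects preliminary results on coverings by $\HH$. Section 3 studies the surface $\PP^2/G$ and its quadrics. Sections 4 and 5 contain the theorems on uniqueness of coverings and on non-Galois coverings, respectively. In Section 6 we apply them to automorphism groups and discuss sharpness.

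\section{Preliminaries}

We first extend a covering $\HH\to\X$ to the plane, and then prove a criterion for a covering of the plane to be trivial. We work over the algebraic closure $\K$ of $\F_{q^2}$, of characteristic $p$, and write $\Phi$ for the $\F_{q^2}$-Frobenius map.

\subsection{Coverings by the Hermitian curve}

On a maximal curve $\X$, the divisors $qP+\Phi(P)$ all belong to one class $D$, see \cite{FGT}. Let $s_P\in H^0(\X,D)$ be a section with divisor $qP+\Phi(P)$, and let $\psi:\X\to\PP^r$ be the morphism given by $|D|$.

On $\HH$, the divisor $qQ+\Phi(Q)$ is cut out by the tangent line $T_Q$, whose equation we denote by $\ell_Q$. In the Fermat model $\sum Z_i^{q+1}=0$ one has $\ell_Q=\sum Q_i^qZ_i$. Hence $Q\mapsto T_Q$ is injective, and a point of $\PP^2$ lies on at most $q+1$ tangent lines, with equality for a general point. For $i\le q$ we identify $H^0(\HH,\OO(i))$ with the space $R_i$ of ternary forms of degree $i$.

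\begin{lem}\label{lem:count}
Let $f:\HH\to\X$ be a separable covering of degree $e$, and put $\Delta=\deg\Diff(f)$. If $g(\X)\ge q$, then $e<q/2$. If $f$ is defined over $\F_{q^2}$, then
\begin{equation}\label{eq:count}
e\,|\X(\F_{q^2})|=q^3+1+(e-1)(q+1)^2-q\Delta .
\end{equation}
If in addition $e\le q/2$, then $(e-1)(q+1)^2<q^3/2$, $\Delta<q^2/2$ and $g(\X)\ge2$.
\end{lem}

\begin{proof}
The Hurwitz formula $q^2-q-2=e(2g(\X)-2)+\Delta$ gives the first claim. Together with the maximality of $\X$ it gives \eqref{eq:count}. The left side of \eqref{eq:count} is at least $q^3+1$, so for $e\le q/2$ we get
$$q\Delta\le(e-1)(q+1)^2\le(q-2)(q+1)^2/2<q^3/2.$$
For $q\ge4$ this implies $2g(\X)-2>0$. For $q=3$ we have $e=1$.
\end{proof}

\begin{lem}\label{lem:extend}
Let $\X$ be maximal of genus at least $2$, and let $f:\HH\to\X$ be a separable covering over $\K$ of degree $e\le q$. Then $f$ is defined over $\F_{q^2}$, and pull-back gives an injection $\theta_f:H^0(\X,D)\to R_e$. For general $P$, the form $\theta_f(s_P)$ is proportional to $\prod_{f(Q)=P}\ell_Q$. The map $\theta_f$ defines a finite morphism $F:\PP^2\to\PP^r$ with $F|_\HH=\psi\circ f$.
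\end{lem}

\begin{proof}
The first claim is contained in \cite[Lemma 2.2]{MW}, and we recall the argument. Fix $Q_0\in\HH$. Pushing forward $qQ+\Phi(Q)\sim qQ_0+\Phi(Q_0)$ and comparing with the same relation on $\X$ gives
$$f\Phi(Q)+\Phi f(Q_0)\sim\Phi f(Q)+f\Phi(Q_0).$$
For general $Q$ these divisors do not move, as $g(\X)\ge2$. So they are equal, and $f\Phi=\Phi f$.

For general $P$ it follows that $f^*(qP+\Phi(P))=\sum_{f(Q)=P}(qQ+\Phi(Q))$. This shows that $f^*D$ is the class of $\OO_\HH(e)$ and identifies $\theta_f(s_P)$. These forms have no common zero, since a point lies on only finitely many tangent lines.
\end{proof}

\subsection{Coverings of the plane}

We say that a curve on a normal surface \emph{splits completely} in a finite covering if its valuation does.

\begin{lem}\label{lem:plane}
Let $w:W\to\PP^2$ be a finite Galois covering, with $W$ normal and irreducible. If all but finitely many of the lines $T_Q$ split completely in $W$, then $w$ is an isomorphism.
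\end{lem}

\begin{proof}
Let $h$ be the pull-back of a line. It is ample and $h^2=\deg w$. Discard the finitely many $T_Q$ that do not split completely or that contain the image of a singular point of $W$. Every component $\Gamma$ over one of the remaining lines is a Cartier divisor with $h\cdot\Gamma=1$. Curves of bounded degree fall into finitely many numerical classes, and a class containing two distinct irreducible curves has nonnegative square. After discarding finitely many more lines, we thus have $\Gamma^2\ge0$ for all these $\Gamma$.

A general point of $\PP^2$ lies on at least three of the remaining lines. A point above it therefore lies on three distinct curves $\Gamma_1,\Gamma_2,\Gamma_3$. The Hodge index theorem gives
$$6\deg w\le(\Gamma_1+\Gamma_2+\Gamma_3)^2\,h^2\le 3^2 .$$
Hence $\deg w=1$.
\end{proof}

\section{The surface $\PP^2/G$ and its quadrics}

The goal of this section is Proposition \ref{prop:pencil}, which describes the groups $G$ for which $\PP^2/G$ may fail to be determined by the quadrics containing it.

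Let $G\le\PGU(3,q)$ have order $d$, and let $\pi:\PP^2\to S=\PP^2/G$ be the quotient map. A \emph{perspectivity} is a nontrivial element fixing a line pointwise. The push-forwards $\pi_*\ell$ of the lines $\ell$ are linearly equivalent and have no common point. They thus define an ample, globally generated line bundle $L$ on the normal surface $S$, with $\pi^*L=\OO(d)$ and $L^2=d$.

Let $\hat G$ be the preimage of $G$ in $\mathrm{GL}(3,\K)$. The space $A=H^0(S,L)$ consists of the forms in $R_d$ on which $\hat G$ acts by the same character as on the products $\prod_{\sigma\in G}\sigma\ell$. Let $\iota:S\to\PP^r$ be the finite morphism given by $A$, and put $\bar S=\iota(S)$.

\begin{lem}\label{lem:section}
The map $S\to\bar S$ is an isomorphism outside a finite set. A general $C\in|L|$ is a nonsingular irreducible curve, embedded by the complete linear system of $L|_C$. Its genus $\gamma$ satisfies $d\ge2\gamma+1$, and the inequality is strict if $G$ contains a perspectivity.
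\end{lem}

\begin{proof}
Choose a fixed point $z_\sigma\in\PP^2$ for each $\sigma\in G$. Consider the integral curves $C\in|L|$ that avoid the points $\pi(z_\sigma)$ and the singular points of $S$. They form an open subset of $|L|$, which contains $\pi_*\ell$ for a general line $\ell$. Let $\gamma$ be the arithmetic genus of such a curve $C$. If $\mathcal R$ is the ramification divisor of $\pi$, then $K_S\cdot C=-3-\deg\mathcal R$. Adjunction gives
$$d=2\gamma+1+\deg\mathcal R ,$$
and $\mathcal R$ contains the axis of every perspectivity in $G$.

Let $s\in A$ be an equation of $C$. The pull-back of a section of $L|_C$ to the plane curve $s=0$ is the restriction of a form $a\in R_d$. By invariance, $(a/s)\circ\sigma-a/s$ is a constant for each $\sigma\in G$. Evaluation at $z_\sigma$ shows that this constant is zero. Hence $a\in A$, and $A\to H^0(C,L)$ is surjective.

A line bundle of degree at least $2\gamma+1$ on an integral curve of arithmetic genus $\gamma$ is very ample \cite[Theorem 1.1]{CFHR}. So $\iota$ embeds $C$, which is the scheme-theoretic preimage of a hyperplane. As $\iota$ is finite, it is a closed immersion over a neighbourhood of this hyperplane, and hence outside a finite set. Bertini's theorem completes the proof.
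\end{proof}

Over $\mathbb C$, the next lemma is a form of a theorem of Green and Lazarsfeld \cite{GL}. We prove it by their vector bundle method (see \cite{Laz}), since we need it in every characteristic.

\begin{lem}\label{lem:GL}
Let $C$ be a nonsingular curve of genus $\gamma$, embedded by a complete linear system $|L|$ of degree $d\ge2\gamma+1$. Suppose that a point $z\notin C$ lies on all quadrics containing $C$. Then $d=2\gamma+1$ and $\gamma\ge1$. If moreover $\gamma\ge2$ and $C$ is not hyperelliptic, then $z$ lies on a line spanned by a member of $|L-K_C|$.
\end{lem}

\begin{proof}
Let $\lambda\in H^0(L)^\vee$ represent $z$. By assumption there is a linear form $\xi$ on $H^0(2L)$ with $\xi(ab)=\lambda(a)\lambda(b)$ for all $a,b\in H^0(L)$. By Serre duality, $\xi$ defines an extension
$$0\to K_C-L\to\mathcal E\to L\to0$$
with coboundary map $a\mapsto\lambda(a)\lambda$. Thus $H^0(\mathcal E)\cong\ker\lambda$ has dimension $d-\gamma\ge\gamma+1$. Take a nonzero section of $\mathcal E$, and choose it to vanish at some point if $\gamma\ge2$. Let $B$ be the line subbundle containing this section, so that $\mathcal E/B\cong K_C-B$.

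The map $B\to L$ is nonzero. So $B=L-E$ for an effective divisor $E$, and $H^0(L-E)\subseteq\ker\lambda$. This means that $z$ lies in the span of $E$. As $z\notin C$, we have $\deg E\ge2$, whence $h^0(B)\le d-\gamma-1$. It follows that $h^0(K_C-B)\ge1$, so $\gamma\ge1$. Clifford's theorem now gives
$$d-\gamma\le h^0(B)+h^0(K_C-B)\le\gamma+1,$$
so equality holds throughout. If $\gamma\ge2$, then $B$ is nontrivial, so either $C$ is hyperelliptic or $B=K_C$. In the second case $E\in|L-K_C|$, and $E$ spans a line since $h^0(L)-h^0(K_C)=2$.
\end{proof}

\begin{prop}\label{prop:pencil}
Suppose that an irreducible nondegenerate surface $S'\neq\bar S$ in $\PP^r$ lies on all quadrics containing $\bar S$. Then $G$ contains no perspectivity, $d=2\gamma+1\ge3$ and $r=\gamma+2$. If $d\ge5$, there are coprime forms $u,v\in R_j$ and a subspace $M\subseteq R_{d-j}$ of dimension $\gamma$ with $uM+vM\subseteq A$, where either $j=2$, or $j=3$ and $d\ge7$.
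\end{prop}

\begin{proof}
Let $\Pi$ be a general hyperplane, with equation $s$, and let $C=\bar S\cap\Pi$. A quadratic form vanishing on $C$ restricts on $S$ to $sa$ for some $a\in A$. So every quadric of $\Pi$ containing $C$ extends to a quadric containing $\bar S$, and thus contains $S'\cap\Pi$. This curve has degree at least $2$ and is not contained in the union of $C$ and a line. Lemmas \ref{lem:section} and \ref{lem:GL} give the first assertion. For $d\ge5$ they also show that $C$ is hyperelliptic or $h^0(C,L-K_C)\ge2$.

Let $d\ge5$. As $G$ has no perspectivities, $\pi$ is \'etale outside a finite set. So $\tilde C=\pi^{-1}(C)$ is a nonsingular plane curve of degree $d$, \'etale over $C$, and $\pi^*K_C=\OO_{\tilde C}(d-3)$. If $B$ is a line bundle on $C$ with $\pi^*B\cong\OO_{\tilde C}(j)$ and $0<j<d$, then $H^0(C,B)$ is the subspace of $R_j$ on which $\hat G$ acts by a certain character. The characters attached to $B$ and $L-B$ multiply to the character of $A$. It therefore suffices to find such a $B$ with a base-point-free pencil $\langle u,v\rangle$ and with $h^0(L-B)=\gamma$, and to put $M=H^0(C,L-B)$.

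If $C$ is not hyperelliptic, then $d\ge7$ and we take $B=L-K_C$ and $j=3$.

Suppose that the general $C$ is hyperelliptic, and let $B$ be its $g^1_2$. Then $h^0(L-B)=\gamma$, and we must show that $\pi^*B\cong\OO_{\tilde C}(2)$. By the residue description of differentials on $\tilde C$, the subspace $H^0(C,K_C)\subseteq R_{d-3}$ does not depend on $C$. It defines a rational map $\kappa:S\dashrightarrow\PP^{\gamma-1}$ which induces the canonical map of the general $C$. If $\kappa$ were generically finite, a general $C$ through a general point $z$ would miss the other points of the fibre of $\kappa$ through $z$. But the hyperelliptic conjugate of $z$ is such a point. Hence the image of $\kappa$ is the rational normal curve $\kappa(C)$, and $\kappa$ is given by a $G$-invariant function $u/v$, with $u,v$ coprime of some degree $j$. This function has degree $2$ on the general $C$ and degree $jd$ on $\tilde C$. So $j=2$, as required.
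\end{proof}

\section{Coverings of $\HH/G$ by the Hermitian curve}

We keep the notation of Section 3 and prove that coverings of $\X=\HH/G$ of small degree are unique. The quotient map $\HH\to\X$ is also denoted by $\pi$.

\begin{thm}\label{thm:rigid}
Let $G$ be a non-exceptional subgroup of order $d\le q/2$. Then every separable covering $f:\HH\to\HH/G$ of degree $e\le q/2$ equals $\pi\circ\beta$ for some $\beta\in\PGU(3,q)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:count} we have $g(\X)\ge2$, so Lemma \ref{lem:extend} applies to $\pi$ and to $f$. A form of degree $d$ is determined by its restriction to $\HH$, so $\theta_\pi$ identifies $H^0(\X,D)$ with $A$. Thus $\psi$ is the natural injective map $\X\to S$ followed by $\iota$.

Let $F:\PP^2\to\PP^r$ be the extension of $\psi\circ f$, and put $S'=F(\PP^2)$. This is a nondegenerate surface. A quadratic form vanishing on $\bar S$ pulls back to a form of degree $2e\le q$ vanishing on $\HH$, hence to zero. So $S'$ lies on all quadrics containing $\bar S$.

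\medskip\noindent
{\bf Case 1:} $S'=\bar S$.

Then $F=\iota\circ F_1$ for a finite morphism $F_1:\PP^2\to S$, which agrees with $f$ on $\HH$ by Lemma \ref{lem:section}. Form the fibre product of $F_1$ and $\pi:\PP^2\to S$, and let $W$ be the normalization of a component dominating the first factor. It is a Galois covering of this factor.

For general $Q\in\HH$, write $P=f(Q)=\pi(Q')$. The zero set of $s_P$ on $S$ is $\pi(T_{Q'})$, so $F_1(T_Q)=\pi(T_{Q'})$. This curve splits completely under $\pi$, because the $d$ lines $\sigma T_{Q'}$, $\sigma\in G$, are distinct. Hence $T_Q$ splits completely in $W$. By Lemma \ref{lem:plane} we have $W=\PP^2$, and the second projection gives a morphism $\beta:\PP^2\to\PP^2$ with $F_1=\pi\circ\beta$. As $\HH$ is $G$-invariant, $\beta$ maps $\HH$ to itself and $f=\pi\circ\beta|_\HH$. Finally, $\beta|_\HH$ is separable, so it is an automorphism by the Hurwitz formula.

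\medskip\noindent
{\bf Case 2:} $S'\ne\bar S$.

We show that $G$ is exceptional, contrary to the hypothesis. By Proposition \ref{prop:pencil}, $d=2\gamma+1\ge3$ and $G$ has no perspectivities. As $2d$ is not a prime power, $q\ge2d+1$.

The fixed scheme in $\PP^2$ of a nontrivial element of $G$ is finite, of length $3$. So the different of $\pi:\HH\to\X$ has degree $\Delta\le3(d-1)$, and
$$d(2g(\X)-2)\ge(2d+1)(2d-2)-3(d-1)>3d(d-1).$$
Thus $\Delta<2g(\X)-2$. Since $e(2g(\X)-2)\le d(2g(\X)-2)+\Delta$, we obtain $e\le d$.

Suppose first that $d=3$. Then $\bar S$ is a cubic surface in $\PP^3$. Its equation pulls back under $F$ to a nonzero form of degree $3e\le9$ vanishing on $\HH$. So $q=7$, which is (E1), or $q=8$. In the latter case this form is an equation of $\HH$. As $\HH$ is nonsingular, $F(\HH)=\psi(\X)$ contains no singular point of $\bar S$. In suitable coordinates $G$ is generated by $\mathrm{diag}(1,\omega,\omega^2)$, with $\omega$ of order $3$, and $A=\langle Z_0^3,Z_1^3,Z_2^3,Z_0Z_1Z_2\rangle$. So $\bar S$ has equation $Y_0Y_1Y_2=Y_3^3$ and is singular at the images of the three fixed points of $G$. None of these fixed points can lie on $\HH$, and we are in case (E2).

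Suppose now that $d\ge5$, and take $u,v,j,M$ from Proposition \ref{prop:pencil}. For $m\in M$, view $um$ and $vm$ as linear forms on $\PP^r=\PP^{\gamma+2}$, and put
$$V=\{(z,(a:b))\in\PP^r\times\PP^1\mid b\cdot(um)(z)=a\cdot(vm)(z)\text{ for all }m\in M\}.$$
This is the classical scroll attached to a pencil, see \cite{EH}. For each $(a:b)$ there are $\gamma$ independent equations, so $V$ is a $\PP^2$-bundle over $\PP^1$. Its Picard group is generated by the hyperplane class $\eta$ and the fibre class $\phi$, with $\eta^3=\gamma$ and $\eta^2\phi=1$.

Let $\Lambda\subset\PP^r$ be the linear subspace where all $um$ and $vm$ vanish. Away from $\Lambda$, the first projection identifies $V$ with the zero locus of the quadrics $(um)(vm')-(um')(vm)$, $m,m'\in M$. These vanish on $\bar S$, hence on $S'$. Moreover, $\psi(\X)\not\subset\Lambda$. The strict transform $\tilde S\subset V$ of $\bar S$ satisfies $\eta^2\tilde S=d$ and $\eta\phi\tilde S=j$, since the invariant function $t=u/v$ has degree $j$ on a general $C$. Therefore
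$$\tilde S\sim j\eta+(d-j\gamma)\phi.$$

Write $\theta_f(um)/\theta_f(vm)=u'/v'$, with $u',v'$ coprime of degree $j'\le e$. Then $(F,(u':v'))$ is a rational map $\PP^2\dashrightarrow V$ defined outside a finite set. It sends $\HH$ into $\tilde S$, but its image is not contained in $\tilde S$. Pulling back $\tilde S$ gives
\begin{equation}\label{eq:key}
q+1\le je+(d-j\gamma)j'.
\end{equation}
Let $\delta$ be the degree of $t$ on $\X$. On $\HH$ we have $t\circ\pi=u/v$ and $t\circ f=u'/v'$, so B\'ezout's theorem gives
\begin{equation}\label{eq:bezout}
j(q+1-j)\le d\delta\le j(q+1),\qquad j'(q+1-j')\le e\delta\le j'(q+1).
\end{equation}

If $j=2$, then $j'(q+1-j')\le2(q+1)$. As $j'\le q/2$ and $q\ge11$, this forces $j'\le2$. Now \eqref{eq:key} gives $q+1\le2e+j'\le2d+2$. Hence $q=2d+1$ with $d$ odd, which is (E1).

If $j=3$, then $7\le d\le(q-1)/2$, so $q\ge16$. By \eqref{eq:bezout} we have $j'\ge\frac{3e(q-2)}{d(q+1)}$, and \eqref{eq:key} gives
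$$q+1\le3e-\frac{d-3}{2}\,j'\le\frac ed\left(\frac{3d+9}{2}+\frac{9(d-3)}{2(q+1)}\right)\le\frac{3q+15}{4}+\frac{9(q-7)}{4(q+1)}.$$
This amounts to $q^2-19q+52\le0$, which is false for $q\ge16$.
\end{proof}

\section{Non-Galois coverings}

In this section we show that, for $q\ge1000$, a separable covering of degree at most $q/2$ is Galois. A non-Galois covering gives a correspondence on $\HH$ with many rational points. We use these points to identify the tangent lines at corresponding points, and then apply Lemma \ref{lem:plane}.

We recall the facts needed from St\"ohr--Voloch theory. Let $\ZZ$ be a curve of genus $g\ge1$ over $\F_{q^2}$, and put $K=\K(\ZZ)$. Let $h_0,\dots,h_s\in\F_{q^2}(\ZZ)$ be linearly independent and lie in the Riemann--Roch space of a divisor of degree $\delta$. Their \emph{orders} $\epsilon_0<\dots<\epsilon_s$ are the vanishing orders of their linear combinations at a general point. By \cite[Proposition 2.1 and Theorem 2.13]{SV},
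\begin{equation}\label{eq:SV}
s\,|\ZZ(\F_{q^2})|\le(\epsilon_0+\dots+\epsilon_s)(2g-2)+(q^2+s)\delta .
\end{equation}
If $\epsilon$ is an order and $p\nmid\binom{\epsilon}{i}$, then $i$ is an order \cite[Corollary 1.9]{SV}. If the $h_i$ are linearly independent over $K^{q'}$, where $q'$ is a power of $p$, then $\epsilon_s<q'$ \cite[Theorem 1]{GV}.

In the next two lemmas we assume that $q\ge1000$ and that $f:\HH\to\X$ is a separable non-Galois covering over $\F_{q^2}$ of degree $e\le q/2$. We put $\Delta=\deg\Diff(f)$. Let $\Omega$ be the set of rational points of $\HH$ at which $f$ is unramified, and let $n=|\Omega|$. By Lemma \ref{lem:count}, $n\ge q^3+1-\Delta>q^3-q^2/2$.

\begin{lem}\label{lem:component}
The curve $\HH\times_\X\HH$ has a geometrically irreducible component defined over $\F_{q^2}$, of degree $k\ge2$ over each factor, whose normalization $\ZZ$ satisfies
$$|\ZZ(\F_{q^2})|\ge0.599\,kq^3\quad\text{and}\quad 2g(\ZZ)-2\le\tfrac32kq^2 .$$
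\end{lem}

\begin{proof}
Let $G$ be the group of automorphisms of $\HH$ over $\X$. Put $d=|G|$, $\Y=\HH/G$ and $\mu=e/d\ge2$. Apply \eqref{eq:count} to $\X$ and to $\Y$, using $q^3+1\le n+\Delta$ and $d-1\le(e-1)/\mu$. We obtain
\begin{equation}\label{eq:XY}
e|\X(\F_{q^2})|-n\le\frac n2-(q-2)\Delta,\qquad d|\Y(\F_{q^2})|-n\le\frac{n}{2\mu}+2\Delta .
\end{equation}
For $P\in\X(\F_{q^2})$, let $a_P\le\mu$ be the number of $G$-orbits in $\Omega$ above $P$. Since $G$ acts freely on $\Omega$, we have $d\sum a_P=n$. We claim that
\begin{equation}\label{eq:variance}
d\sum a_P(\mu-a_P)\le\tfrac25(\mu-1)n .
\end{equation}

By \eqref{eq:XY} and the Cauchy--Schwarz inequality, $\sum a_P^2\ge\frac{2\mu}{3}\sum a_P$. The left side of \eqref{eq:variance} is thus at most $\mu n/3$, which suffices if $\mu\ge6$.

Let $\mu\le5$. We have $a_P(\mu-a_P)\le(\mu-2)(\mu-a_P)$ unless $a_P=\mu-1$, when the left side is larger by one. In that case the last point of $\Y$ above $P$ is rational and is not in the image of $\Omega$. Hence the left side of \eqref{eq:variance} is at most
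$$(\mu-2)\bigl(e|\X(\F_{q^2})|-n\bigr)+\bigl(d|\Y(\F_{q^2})|-n\bigr).$$
By \eqref{eq:XY}, this is at most $(\mu-1)^2n/(2\mu)$ for $3\le\mu\le5$, and at most $n/4+2\Delta$ for $\mu=2$. This proves \eqref{eq:variance}.

The number of ordered pairs of points of $\Omega$ in the same fibre of $f$ but in different $G$-orbits is therefore
$$d^2\sum a_P(a_P-1)\ge\tfrac35(e-d)n.$$
These pairs are nonsingular rational points of $\HH\times_\X\HH$. They lie on the components other than the graphs of the elements of $G$, and the degrees of these components add up to $e-d$. So one such component, of degree $k\ge2$, contains at least $\frac35kn\ge0.599\,kq^3$ of them. It is defined over $\F_{q^2}$, because it is the only component through each of these points.

Finally, let $\varphi,\varphi':\ZZ\to\HH$ be the projections. As $\varphi$ comes from $f$ by base change, $\Diff(\varphi)\le\varphi'^*\Diff(f)$. So $\deg\Diff(\varphi)\le kq^2/2$, and the Hurwitz formula bounds the genus.
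\end{proof}

Put $K=\K(\ZZ)$. Let $x_1=x\circ\varphi$ and $x_2=x\circ\varphi'$, where $x$ is the coordinate in the model $y^q+y=x^{q+1}$. Both are separating functions of degree $kq$.

\begin{lem}\label{lem:moebius}
There is a fractional linear transformation $\rho$ with coefficients in $K^q$ such that $x_2=\rho(x_1)$ and $x_2^{q^2}=\rho(x_1^{q^2})$.
\end{lem}

\begin{proof}
{\bf Step 1.} Let $q'$ be a power of $p$ with $7\le q'\le q$. Suppose that $x_2U(x_1)=V(x_1)$ for polynomials $U,V$ over $K^{q'}$ of degree at most $3$, not both zero. As $x_1$ has degree $q'$ over $K^{q'}$, we may take $U,V$ coprime. Put $m=\max(\deg U,\deg V)$; then $m\ge1$ since $x_2$ is separating. We claim that the vector of coefficients of $U$ and $V$ defines a map from $\ZZ$ to projective space of degree at most $32kq^2$, and that
\begin{equation}\label{eq:frob}
x_2^{q^2}U(x_1^{q^2})=V(x_1^{q^2}).
\end{equation}

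The Hasse derivatives of orders $0,\dots,2m$ with respect to $x_1$ are $K^{q'}$-linear. Applied to $x_2U(x_1)=V(x_1)$, they give $2m+1$ linear equations for the $2m+2$ coefficients. If $(U_1,V_1)$ is another solution over $K$, then $UV_1-U_1V$ has degree at most $2m$ and has $x_1$ as a root of multiplicity at least $2m+1$. So it is zero, and the two solutions are proportional. The coefficient vector is therefore proportional to the vector of signed maximal minors. These minors are Wronskians, and so are sections of one line bundle of degree
$$m(2m+1)(2g(\ZZ)-2)+(2m+1)(m+1)kq\le32kq^2 .$$

After homogenizing, the difference of the two sides of \eqref{eq:frob} is the $q'$-th power of a section of a line bundle of degree at most $(32kq^2+4kq^3)/q'<0.58\,kq^3$. This section vanishes at every rational point of $\ZZ$, because there $x_i^{q^2}$ and $x_i$ take the same value. By Lemma \ref{lem:component} it is zero, which proves the claim.

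\medskip\noindent
{\bf Step 2.} Let $q'=8,9,25$ for $p=2,3,5$ respectively, and let $q'=p$ otherwise. Suppose that the eight functions $x_1^i,x_1^ix_2$, $0\le i\le3$, are linearly independent over $K^{q'}$. Their orders are then less than $q'$ and include $0,\dots,4$. If $p\ge7$, they must be $0,\dots,7$. In all cases their sum is at most $10+22+23+24=79$. Now \eqref{eq:SV} gives
$$7|\ZZ(\F_{q^2})|\le79\cdot\tfrac32kq^2+(q^2+7)\,4kq<4.12\,kq^3,$$
contrary to Lemma \ref{lem:component}. So a relation as in Step 1 exists.

The resultant of $U$ and $V$, viewed as binary forms of degree $m$, is a $q'$-th power. It therefore vanishes at no more than $6\cdot32kq^2/7<28kq^2$ points. At any other point $z$, the quotient $V/U$ specializes to a morphism $\PP^1\to\PP^1$ which sends $x_1(z)$ to $x_2(z)$ and $x_1(z)^{q^2}$ to $x_2(z)^{q^2}$. A point of $\HH$ is rational exactly when its $x$-coordinate lies in $\PP^1(\F_{q^2})$. Hence, if $\varphi(z)\in\Omega$, then $\varphi'(z)$ is rational. In this case $z$ is rational too, since $\HH\times_\X\HH$ is nonsingular at its image. It follows that
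\begin{equation}\label{eq:many}
|\ZZ(\F_{q^2})|\ge kn-\deg\Diff(\varphi)-28kq^2\ge0.97\,kq^3 .
\end{equation}

\medskip\noindent
{\bf Step 3.} Suppose that $1,x_1,x_2,x_1x_2$ are linearly independent over $K^q$. Their orders are $0,1,2,\epsilon$ with $\epsilon<q$. Either $\epsilon$ is a power of $p$, or it is a sum of two smaller orders. In both cases $\epsilon\le q/2$, and \eqref{eq:SV} gives
$$3|\ZZ(\F_{q^2})|\le(\tfrac q2+3)\cdot\tfrac32kq^2+(q^2+3)\,2kq<2.76\,kq^3 .$$
This contradicts \eqref{eq:many}. So there is a relation with $m=1$ and $q'=q$, and Step 1 completes the proof.
\end{proof}

\begin{thm}\label{thm:galois}
Let $q\ge1000$. Then every separable covering $f:\HH\to\X$ over $\F_{q^2}$ of degree $e\le q/2$ is Galois.
\end{thm}

\begin{proof}
Suppose not, and take $\ZZ$ and $\rho$ as above. Let $F:\PP^2\to\PP^r$ be the morphism of Lemma \ref{lem:extend}. For general $z\in\ZZ$ put $Q=\varphi(z)$, $Q'=\varphi'(z)$ and $P=f(Q)$.

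With $x$ as coordinate on both lines, the value of $\rho$ at $z$ is an isomorphism $\rho_z:T_Q\to T_{Q'}$. The subscheme $qz+\Phi(z)$ of $\ZZ$ is mapped isomorphically onto $T_Q\cap\HH$ by $\varphi$, and onto $T_{Q'}\cap\HH$ by $\varphi'$. The coefficients of $\rho$ are constant on $qz$, so Lemma \ref{lem:moebius} gives $\varphi'=\rho_z\circ\varphi$ on $qz+\Phi(z)$. Thus $F|_{T_Q}$ and $F\circ\rho_z$ agree on a subscheme of length $q+1>2e$. Both are given by forms of degree $e$, so they are equal. In particular,
\begin{equation}\label{eq:same}
F(T_Q)=F(T_{Q'}).
\end{equation}

Next, $F$ maps $T_Q$ birationally onto its image. To see this, work in the affine coordinates $x,y$, let $\Tr$ be the trace along $f$, and put
$$a_i=\theta_f\bigl(s_P\Tr(x^i/\ell_Q)\bigr),\qquad i=0,1.$$
These are defined because the poles of the traces are bounded by $qP+\Phi(P)$. The function $\Tr(x^i/\ell_Q)-x^i/\ell_Q$ is regular at $Q$. So $a_0(Q)\ne0$, and $a_1-xa_0$ vanishes on $qQ$. As $e+1<q$, we get $x=a_1/a_0$ on $T_Q$, as required.

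Let $F_1:\PP^2\to S_1$ be the induced map to the normalization of $F(\PP^2)$. For general $P$, the divisor of $s_P$ pulls back to a reduced sum of tangent lines, each of which maps birationally onto its image. So $F_1(T_Q)$ splits completely under $F_1$. Hence $F_1$ is separable, and $T_Q$ splits completely in the Galois closure of $F_1$. By Lemma \ref{lem:plane}, $F_1$ is itself Galois, and its group acts on $\PP^2$ by projectivities.

By \eqref{eq:same}, one of these projectivities sends $T_{\varphi(z)}$ to $T_{\varphi'(z)}$ for infinitely many $z$. In Fermat coordinates, the coefficients of $\ell_Q$ are the $q$-th powers of the coordinates of $Q$. So there is also a projectivity sending $\varphi(z)$ to $\varphi'(z)$ for infinitely many $z$. Then $\ZZ$ is a graph, contrary to $k\ge2$.
\end{proof}

\section{The full automorphism group of $\HH/G$}

We now determine $\Aut(\HH/G)$, starting with the exceptional subgroups. We use the group
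$$G_1=\{(x,y)\mapsto(ax,a^2y)\mid a^{(q-1)/2}=1\},\qquad q\text{ odd}.$$
Put $d=(q-1)/2$ and $m=d+1$. The functions $t=x^2/y$ and $y^d$ are $G_1$-invariant, and the equation of $\HH$ becomes
\begin{equation}\label{eq:G1}
y^d+y^{-d}=t^m .
\end{equation}

\subsection{The exceptional curves}

\begin{lem}\label{lem:E1}
A subgroup $G$ of type {\rm(E1)} is conjugate to $G_1$, and $|N(G)/G|=4(q+1)$. The curve $\X=\HH/G$ has genus $q$ and equations
$$w_1^2=t(t^{m}+2),\qquad w_2^2=t(t^{m}-2).$$
It has exactly $8(q+1)$ automorphisms.
\end{lem}

\begin{proof}
The odd number $d$ is prime to $q(q^3+1)$. So every Sylow subgroup of $G$ is conjugate into the stabilizer of $(0,0)$ and the point at infinity, which is cyclic of order $q^2-1$. Having cyclic Sylow subgroups, $G$ has a normal subgroup of prime order, which we may take inside $G_1$. It fixes exactly these two points of $\HH$. As $|G|$ is odd, $G$ fixes both, and so $G=G_1$. Its normalizer is the stabilizer of the pair, of order $2(q^2-1)$.

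The fixed field of $G_1$ is generated by $t$ and $v=xy^{(d-1)/2}$, and $v^2=ty^d$. Putting $w_1=v+t/v$ and $w_2=v-t/v$, we get the equations from \eqref{eq:G1}. Here $m\ge4$ is even. The three quadratic extensions of $\K(t)$ in $\K(\X)$ have genera $m/2$, $m/2$ and $m-1$, so $g(\X)=2m-1=q$.

An automorphism of $\K(t)$ extends to $\K(\X)$ if and only if it permutes the branch loci of these three extensions. They have $m+2$, $m+2$ and $2m$ points. Such an automorphism must therefore preserve $\{t^{2m}=4\}$ and $\{0,\infty\}$. It is thus of the form $t\mapsto\zeta t$ with $\zeta^{2m}=1$, or $t\mapsto c/t$ with $c^{2m}=16$. All these $4m$ maps permute the three loci. So the stabilizer of $\K(t)$ in $\Aut(\X)$ has order $16m=8(q+1)$.

It remains to show that every automorphism $\sigma$ preserves $\K(t)$. Otherwise $\K(t,\sigma(t))$ is either $\K(\X)$ or one of the quadratic extensions, and by Castelnuovo's inequality its genus is at most $9$ or $1$, respectively. This is impossible for $q\ge11$.

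For $q=7$, the map $\psi$ embeds $\X$ in $\PP^3$ with degree $8$, see \cite[Theorem 2.5]{KT}, and $\Aut(\X)$ acts linearly. The coordinates are $1,x^3,y^3,xy$. Since $h^0(3D)=18$, the curve lies on a second cubic besides the irreducible cubic $\bar S$. Their intersection has degree $9$. So at most one line meets $\X$ in a scheme of length $4$. As $t=x^3/(xy)$ has degree $4$, the axis of this pencil of planes is such a line. Hence $\Aut(\X)$ preserves the pencil.
\end{proof}

\begin{rem}
Non-hyperelliptic complex curves of genus $g\equiv3\pmod4$ with $8g+8$ automorphisms were found by Kulkarni \cite{Ku}. The curves of Lemma \ref{lem:E1} are their analogues in characteristic $p$.
\end{rem}

\begin{lem}\label{lem:E2}
The subgroups $G$ of type {\rm(E2)} are all conjugate, and $\HH/G\cong\X_3$. This curve has genus $10$ and $648$ automorphisms, while $|N(G)/G|=162$.
\end{lem}

\begin{proof}
The group $G$ has no perspectivities, so it fixes exactly three points $z_0,z_1,z_2$ of $\PP^2$ and the three lines joining them. Use the Fermat model, and write $z^{(q)}$ for the vector of $q$-th powers of the coordinates of $z$. The line $z_i^{(q)}\cdot Z=0$ is fixed by $G$ and does not contain $z_i$, since $z_i\notin\HH$. So $z_i^{(q)}\cdot z_j=0$ for $i\ne j$. Taking $q$-th powers shows that $\Phi(z_i)=z_i$. The $z_i$ thus form a rational orthogonal basis, and $G$ is conjugate to the group generated by $\mathrm{diag}(1,\omega,\omega^2)$, which defines $\X_3$. The two group orders are given in \cite[Section 6]{BMV}, where $\X_3$ is identified for $q=8$ with the Giulietti--Korchm\'aros curve \cite{GK}.
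\end{proof}

\subsection{The general case}

\begin{thm}\label{thm:aut}
Let $G\le\PGU(3,q)$ satisfy $|G|\le q/2$, which is the case whenever $g(\HH/G)\ge q$.
\begin{enumerate}
\item If $G$ is not exceptional, then $\Aut(\HH/G)=N(G)/G$.
\item The index of $N(G)/G$ in $\Aut(\HH/G)$ is $2$ in case {\rm(E1)} and $4$ in case {\rm(E2)}.
\item If $|G'|\le q/2$, then $\HH/G'\cong\HH/G$ if and only if $G'$ and $G$ are conjugate.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\sigma:\HH/G'\to\HH/G$ be an isomorphism with $|G'|\le q/2$, and let $\pi,\pi'$ be the quotient maps. If $G$ is not exceptional, Theorem \ref{thm:rigid} gives $\sigma\circ\pi'=\pi\circ\beta$ with $\beta\in\PGU(3,q)$. Comparing Galois groups, we find $\beta G'\beta^{-1}=G$. Taking $G'=G$ proves (1). By symmetry we also obtain (3), unless both groups are exceptional. That case and (2) follow from Lemmas \ref{lem:E1} and \ref{lem:E2}.
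\end{proof}

For $|G|=3$ and $q\ge11$, part (1) contains the automorphism theorem of \cite{BMV}.

\begin{cor}
Let $q\ge1000$, and let $\X$ be a curve of genus at least $q$ covered by $\HH$ over $\F_{q^2}$. Then $\X\cong\HH/G$ for a subgroup $G$ which is unique up to conjugacy. Moreover, $\Aut(\X)=N(G)/G$ unless $\X$ is the curve of Lemma \ref{lem:E1}.
\end{cor}

\begin{proof}
As $\HH$ is defined over $\F_p$, any covering $\HH\to\X$ is a power of the $p$-Frobenius map of $\HH$ followed by a separable covering. Now apply Lemma \ref{lem:count} and Theorems \ref{thm:galois} and \ref{thm:aut}.
\end{proof}

\subsection{Final remarks on the genus bound}

For $q\ge4$, let $g^*(q)$ be the largest genus of a curve admitting two inequivalent Galois coverings by $\HH$.

\begin{prop}\label{prop:sharp}
We have $g^*(q)=q$ if $q\equiv3\pmod4$, and $g^*(q)=q-1$ if $q\equiv1\pmod4$. Further, $g^*(8)=10$, and $q/2\le g^*(q)\le q-1$ for all other even $q$.
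\end{prop}

\begin{proof}
The upper bounds follow from Lemma \ref{lem:count} and Theorem \ref{thm:rigid}. If $G$ is exceptional and $\sigma$ is an automorphism that is not inherited, then $\pi$ and $\sigma\circ\pi$ are inequivalent. This settles $q\equiv3\pmod4$ and $q=8$.

Let $q\equiv1\pmod4$, so that $d$ is even and $m$ is odd. The fixed field of $G_1$ is generated by $t$ and $v=y^{d/2}$, and \eqref{eq:G1} reads $t^m=v^2+v^{-2}$. This Kummer extension of $\K(v)$ has six totally ramified places and no other ramification, so its genus is $q-1$. On the model $X^{q+1}+Y^{q+1}+1=0$, consider the group
$$G_2=\{(X,Y)\mapsto(aX,a^{-1}Y)\mid a^m=1\}.$$
Choose $\zeta$ with $\zeta^4=-1$ and put $v'=(X^m+\zeta^2Y^m)/\zeta$. The fixed field of $G_2$ is generated by $XY$ and $v'$, and $4(XY)^m=v'^2+v'^{-2}$. Hence $\HH/G_1\cong\HH/G_2$, although $|G_1|=(q-1)/2$ and $|G_2|=(q+1)/2$.

Let $q$ be even. The curve $w^2+w=x^{q+1}$, of genus $q/2$, is the quotient of $\HH$ by a group of order $q/2$, through $w=y+y^2+y^4+\dots+y^{q/2}$. It is also the quotient of the Fermat model by a group of order $q+1$, through $x=XY$ and $w=X^{q+1}$.
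\end{proof}

\begin{rem}
The example for $q\equiv1\pmod4$ also shows that the bound $e\le q/2$ in Theorem \ref{thm:rigid} cannot be raised to $(q+1)/2$. For $q=5$ it is the curve $\X_3$, whose second model is noted in \cite{BMV}. This case and the example for even $q$ also appear in \cite{MW}.
\end{rem}

\end{document}
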